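\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\DM}{\mathcal{DM}^\infty}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathbf B}
\newcommand{\ex}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Half a derivative for the field of the $1$-Laplacian]{Half a derivative for the vector field of the $1$-Laplacian with $L^1$ and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A solution of $-\Delta_1u=\mu$ comes with a bounded vector field $z$ that replaces the quotient $Du/|Du|$. We prove that, in every dimension and for every finite measure $\mu$ for which there is a solution, this field can be selected so that
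$$|z(x)-z(y)|^2\le |x-y|\,\big(g(x)+g(y)\big)$$
with $g$ locally in weak $L^1$. In particular $z\in W^{s,2}_{\loc}$ for all $s<\frac12$. If $\mu\in L^1$, the same field has approximate limit $Du/|Du|$ at $|Du|$-almost every point. If $N\le7$ and $\mu\in L^q$ with $1<q\le\infty$, then $g\in L^q_{\loc}$, and $z$ is H\"older continuous for $q>N$. The exponent $\frac12$ is optimal, even for bounded data. For the singular Dirichlet problem $-\Delta_1u=h(u)f$ with $f\in L^1$, the estimate holds up to the boundary with a constant depending only on the domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the regularity of the quotient $Du/|Du|$ in equations driven by the $1$-Laplace operator in a bounded open set $\Omega\subset\R^N$, $N\ge2$. Our model is
\begin{equation}\label{P}
\begin{cases}
\displaystyle-\Div\left(\frac{Du}{|Du|}\right)=h(u)f(x)&\text{in }\Omega,\\
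u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $0<f\in L^1(\Omega)$ and $h$ is positive, continuous and possibly singular at the origin. The main results hold for any equation $-\Delta_1u=\mu$ whose right hand side is a finite measure.

Equations of this kind govern functions of least gradient, total variation denoising and the total variation flow (see \cite{ACM,MRS}). Following \cite{ABCM}, one calls $u$ a solution if there is a vector field $z$ such that
\begin{equation}\label{system}
|z|\le1,\qquad -\Div z=\mu,\qquad (z,Du)=|Du|.
\end{equation}
Integrable data were considered in \cite{MST} and singular terms in \cite{DGS,DGOP}. Latorre, Oliva, Petitta and Segura de Le\'on \cite{LOPS} then solved \eqref{P} for every positive $f\in L^1(\Omega)$, provided $h$ vanishes at infinity. In these papers $z$ is a weak limit of the fluxes $|\nabla u_p|^{p-2}\nabla u_p$ as $p\to1^+$. It is only known to be bounded and to have the right divergence. In particular it has no values on the null sets where $Du$ may concentrate, and the last condition in \eqref{system} has to be read through the pairing of Anzellotti \cite{An}.

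For $p>1$ the flux is well understood. It belongs to $W^{1,2}_{\loc}$ if the datum is in $L^2$, by Cianchi and Maz'ya \cite{CM}. For measure data and $p>2-\frac1N$ it belongs to $W^{s,1}_{\loc}$ for all $s<1$, by Avelin, Kuusi and Mingione \cite{AKM}; see \cite{DKM} for the weak type endpoint. These theories do not reach $p=1$, where the ellipticity in the direction of the gradient is lost.

Much less is known in that case. Chambolle, Goldman and Novaga \cite{CGN} asked whether $z$ has a precise value on the support of $Du$. For data in $L^N$ and $N\le3$, they proved that regular points of the level sets are Lebesgue points of $z$. For $N\ge4$, the Liouville property that would underlie such a result fails for general fields \cite{LS}. Regularity of $z$ is also an assumption in finite element error estimates for total variation problems \cite{CP,BK}. There, an example of Bartels, Tovey and Wassmer \cite{BTW} shows that $z$ need not be H\"older continuous with any exponent larger than $\frac12$. The continuity of calibrations for least gradient functions is discussed in \cite{Ba}. We are not aware of any general result that gives $z$ a positive order of differentiability.

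\medskip
Our purpose is to provide such a theory, starting from $L^1$ and measure data. The field in \eqref{system} is not unique, and where $u$ is constant it can be very rough, so one has to make a choice. We choose the field that maximizes $\int_\Omega\sqrt{1-|z|^2}\,dx$ among those with the same divergence and the same normal trace. We show that it has half a derivative in every dimension (Theorem \ref{main}), and that this is optimal (Proposition \ref{sharp}). Thus the gain of a full derivative, which is the rule for $p>1$, drops to exactly one half at $p=1$. For $L^1$ data we also show that $z=Du/|Du|$ in the pointwise sense, $|Du|$-almost everywhere (Theorem \ref{point}). For this choice of the field, this answers the question of \cite{CGN} for the Euclidean total variation in all dimensions.

\medskip
The exponent has a geometric reason: two disjoint surfaces with curvature at most $\lambda$, passing at distance $d$, form an angle of order at most $\sqrt{\lambda d}$. There are three obstacles to using this fact. First, the level sets of $u$ need not fill $\Omega$. Second, for $L^1$ data they have no regularity beyond finite perimeter. Third, energy estimates for $\Delta_1$ carry the weight $|Du|$, while we need estimates with respect to the Lebesgue measure.

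To overcome the first, we approximate $z$ by the horizontal part of the normal to a capillary graph, whose vertical translates foliate a cylinder in $\R^{N+1}$. For the second, we replace this graph by one with mean curvature at most $2\lambda$, essentially changing the normal only on a set of measure $O(1/\lambda)$. For the third, we prove that the excess at scale $r$ of the leaf through $x$, integrated in $dx$, is $O(r)$. This last estimate is what makes the argument work in high dimension, where the leaves may be close to singular cones.

Several ingredients have antecedents. The functional $\int\sqrt{1-|z|^2}$ is the classical dual of the area \cite{ET}. Graphs of prescribed mean curvature were used to build calibrations by Giusti \cite{Gi78}, and to fill the jumps of a level set flow by Huisken and Ilmanen \cite{HI}. Our truncation is a nonlinear relative of the obstacle decomposition of Ouyang, Spector and Stockdale \cite{OSS}. The use of truncated test functions for $L^1$ data goes back to \cite{BG}.

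\medskip
Section \ref{prel} collects the tools and constructs the field. The main results are stated in Section \ref{results} and proved in Section \ref{proofs}. Section \ref{singular} treats problem \eqref{P}. The last section contains further applications and the examples on optimality.

\section{Preliminaries}\label{prel}

\subsection{Notation}
Balls of $\R^N$ are denoted by $B_r(x)$ and balls of $\R^{N+1}$ by $\BB_r(X)$; the centre is omitted when it is the origin. We write $T_k(s)=\max(-k,\min(s,k))$ and $\|g\|_{L^{1,\infty}}=\sup_{t>0}t\,|\{|g|>t\}|$. Unless otherwise stated, $C$ and $c$ are positive constants depending only on $N$. For $BV$ functions we follow \cite{AFP}; in particular $\nu_E$ is the inner normal of a set $E$ of finite perimeter.

For $\xi,p\in\R^N$ with $|\xi|\le1$ we set
$$\hat\xi=\big(\xi,\sqrt{1-|\xi|^2}\big)\in\mathbb S^N,\qquad A(p)=\frac{p}{\sqrt{1+|p|^2}}.$$
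For a smooth function $v$ we put
$$W_v=\sqrt{1+|\nabla v|^2},\qquad Z_v=\widehat{A(\nabla v)}=\frac{(\nabla v,1)}{W_v},\qquad H_v=-\Div A(\nabla v).$$
The Cauchy--Schwarz inequality in $\R^{N+1}$ gives
\begin{equation}\label{CS}
\xi\cdot p+\sqrt{1-|\xi|^2}\le \sqrt{1+|p|^2}=A(p)\cdot p+\sqrt{1-|A(p)|^2}.
\end{equation}
Expanding $(Z_v-Z_w)\cdot(W_vZ_v-W_wZ_w)$, one finds
\begin{equation}\label{mono}
\big(A(\nabla v)-A(\nabla w)\big)\cdot(\nabla v-\nabla w)=\frac{W_v+W_w}{2}\,|Z_v-Z_w|^2 .
\end{equation}

\subsection{Divergence-measure fields and calibrations}
Let $\DM(\Omega)$ be the space of bounded vector fields whose divergence is a finite measure. For $z\in\DM(\Omega)$ and $v\in BV_{\loc}(\Omega)\cap L^\infty(\Omega)$, with precise representative $v^*$, the formula
$$\langle(z,Dv),\varphi\rangle=-\int_\Omega v^*\varphi\,\Div z-\int_\Omega v\,z\cdot\nabla\varphi\,dx,\qquad\varphi\in C^1_c(\Omega),$$
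defines a measure with $|(z,Dv)|\le\|z\|_\infty|Dv|$. If $\Omega$ is Lipschitz, with outer normal $\nu$, then $z$ has a normal trace with $|[z,\nu]|\le\|z\|_\infty$, and for $v\in BV(\Omega)\cap L^\infty(\Omega)$
\begin{equation}\label{green}
\int_\Omega v^*\Div z+\int_\Omega(z,Dv)=\int_{\partial\Omega}v\,[z,\nu]\,d\HH^{N-1}
\end{equation}
(see \cite{An,CF,Ca}).

\begin{defin}
Let $u$ satisfy $T_k(u)\in BV_{\loc}(\Omega)$ for all $k>0$. A field $z\in\DM(\Omega)$ \emph{calibrates} $u$ if $|z|\le1$ and $(z,DT_k(u))=|DT_k(u)|$ for all $k>0$.
\end{defin}

Suppose that $|z|\le 1$ and $-\Div z=F\in L^1(\Omega)$. By the layer cake and coarea formulas, $z$ calibrates $u$ if and only if, for almost every $t$, the set $E=\{u>t\}$ satisfies
\begin{equation}\label{level}
\int_\Omega\varphi\,|D\chi_E|=\int_E(F\varphi-z\cdot\nabla\varphi)\,dx\qquad\text{for all }\varphi\in C^1_c(\Omega).
\end{equation}

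\subsection{Almost minimal boundaries and capillary graphs}
A set $E\subset\R^{N+1}$ is a $\Lambda$-minimizer in an open set $U$ if
$$P(E;V)\le P(G;V)+\Lambda|E\triangle G|\qquad\text{whenever }E\triangle G\subset\subset V\subset\subset U.$$
If $\partial E$ is smooth, its excess is
$$\ex(E,X,r)=\min_{e\in\mathbb S^N}\ r^{-N}\int_{\partial E\cap\BB_r(X)}|\nu_E-e|^2\,d\HH^N .$$
We use De Giorgi's regularity theorem in the following form (see \cite{Ta} and \cite[Theorem 26.3]{Ma}).

\begin{theorem}\label{DG}
There exist $\eps_0,\rho_0\in(0,1)$ and $C_0$, depending only on $N$, with the following property. Let $E$ be an open set with smooth boundary which is a $\Lambda$-minimizer in $\BB_1$. Assume that $0\in\partial E$, $\Lambda\le\eps_0$ and $\ex(E,0,1)\le\eps_0$. Then in $\BB_{\rho_0}$ the set $E$ is the supergraph, in the direction $\nu_E(0)$, of a function $\phi$ defined on the disc of radius $\rho_0$ of the tangent plane at $0$, and $\|\phi\|_{C^{1,1/2}}\le C_0$.
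\end{theorem}

In \cite{Ma} the H\"older exponent is any number below $\frac12$. The exponent $\frac12$ then follows from interior $W^{2,2N}$ estimates, since the mean curvature is bounded by $\Lambda$.

We also need the classical solvability of the capillarity problem \cite{Ge}; smoothness beyond $C^{2,\alpha}$ follows from Schauder theory.

\begin{theorem}\label{cap}
Let $B$ be a ball. Let $\Psi\in C^\infty(\overline B\times\R)$ satisfy $\inf\partial_s\Psi>0$, and let $\beta\in C^\infty(\partial B)$ satisfy $|\beta|<1$. Then there exists $w\in C^\infty(\overline B)$ such that
$$-\Div A(\nabla w)+\Psi(x,w)=0\ \text{ in }B,\qquad A(\nabla w)\cdot\nu=\beta\ \text{ on }\partial B .$$
\end{theorem}

\subsection{Construction of the canonical field}
Given $z_0\in L^\infty(\Omega)^N$ with $|z_0|\le1$, let $\mathcal C(z_0)$ be the set of fields $\xi$ with $|\xi|\le 1$ and
$$\int_\Omega(\xi-z_0)\cdot\nabla\varphi\,dx=0\qquad\text{for all }\varphi\in C^1(\R^N).$$
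All these fields have the same divergence as $z_0$. If $\Omega$ is Lipschitz and $z_0\in\DM(\Omega)$, they also have the same normal trace, by \eqref{green}. We set
$$J(\xi)=\int_\Omega\sqrt{1-|\xi|^2}\,dx .$$

\begin{lemma}\label{exist}
The functional $J$ has a unique maximizer $z$ in $\mathcal C(z_0)$. Moreover, suppose that $|\xi_j|\le1$, that $\int_\Omega(\xi_j-z_0)\cdot\nabla\varphi\,dx\to0$ for all $\varphi\in C^1(\R^N)$, and that $\liminf_jJ(\xi_j)\ge\sup_{\mathcal C(z_0)}J$. Then $\hat\xi_j\to\hat z$ in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
Let $M=\sup_{\mathcal C(z_0)}J$ and let $(\xi,\tau)$ be the weak limit of a subsequence of $\hat\xi_j$. Then $\xi\in\mathcal C(z_0)$ and $|\xi|^2+\tau^2\le1$, so that
$$M\le\int_\Omega\tau\,dx\le J(\xi)\le M.$$
Hence $\xi$ is a maximizer and $(\xi,\tau)=\hat\xi$. This vector has unit length, so the convergence is strong. Applied to a maximizing sequence, the argument proves existence. Uniqueness follows from the strict concavity of $J$, and it gives the convergence of the whole sequence.
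\end{proof}

\section{Assumptions and main results}\label{results}

Throughout, $\Omega\subset\R^N$ is open and bounded, and $N\ge2$.

\begin{defin}
A field $z$ with $|z|\le1$ is \emph{canonical} in $\Omega$ if it maximizes $J$ in $\mathcal C(z)$.
\end{defin}

The notion is invariant under translations and dilations. It is also inherited by open subsets $\omega\subset\Omega$, since a competitor in $\omega$, extended by $z$, is a competitor in $\Omega$. By Lemma \ref{exist}, each class $\mathcal C(z_0)$ contains exactly one canonical field. Passing to this field changes neither the equation nor the boundary condition:

\begin{proposition}\label{select}
Let $\Omega$ be Lipschitz, let $T_k(u)\in BV(\Omega)$ for all $k>0$, and let $z_0$ calibrate $u$. Then the canonical field $z\in\mathcal C(z_0)$ calibrates $u$, and $\Div z=\Div z_0$, $[z,\nu]=[z_0,\nu]$.
\end{proposition}

Here is our main result.

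\begin{theorem}\label{main}
Let $z\in\DM(\Omega)$ be canonical, let $\mu=-\Div z$, and let $\omega\subset\subset\Omega$. There is a measurable function $g:\omega\to[0,\infty]$ such that
\begin{equation}\label{haj}
|z(x)-z(y)|^2\le|x-y|\,\big(g(x)+g(y)\big)\qquad\text{for all }x\ne y\text{ in }\omega,
\end{equation}
and the following estimates hold.
\begin{itemize}
\item[(i)] In every dimension, $\|g\|_{L^{1,\infty}(\omega)}\le C\big(1+|\mu|(\Omega)\big)$.
\item[(ii)] If $N\le7$ and $\mu=F\in L^q(\Omega)$ with $1<q\le\infty$, then $\|g\|_{L^q(\omega)}\le C\big(1+\|F\|_{L^q(\Omega)}\big)$.
\end{itemize}
The constants depend only on $\omega$ and $\Omega$, and on $q$ in {\rm(ii)}.
\end{theorem}

Inequality \eqref{haj} is a fractional version of Haj\l asz's pointwise description of Sobolev functions \cite{Ha}. In the usual scales it gives:

\begin{corollary}\label{cor}
A canonical field $z\in\DM(\Omega)$ belongs to $W^{s,2}_{\loc}(\Omega)$ for all $s<\frac12$. In case {\rm(ii)} it belongs locally to the Besov space $B^{1/2}_{2q,\infty}$, and to $C^{0,\frac12-\frac{N}{2q}}_{\loc}(\Omega)$ if $N<q\le\infty$.
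\end{corollary}

For integrable data, the canonical field is the quotient $Du/|Du|$ in the pointwise sense.

\begin{theorem}\label{point}
Let $z$ be canonical with $\Div z\in L^1(\Omega)$, and suppose that $z$ calibrates $u$. Then, for every $k>0$ and $|DT_k(u)|$-almost every $x\in\Omega$,
$$\lim_{r\to0}\fint_{B_r(x)}\left|z(y)-\frac{DT_k(u)}{|DT_k(u)|}(x)\right|dy=0 .$$
\end{theorem}

Finally, no choice of the field can improve the exponent $\frac12$, even in the $L^1$ scale and for bounded data.

\begin{proposition}\label{sharp}
Let $\varpi:(0,1)\to(0,\infty)$ satisfy $\varpi(t)=o(\sqrt t)$ as $t\to0$. There exists $0<f\in L^\infty(B_1)$ such that problem \eqref{P}, with $\Omega=B_1$ and $h(s)=1/s$, has a Lipschitz solution $u$ with $f/u\in L^\infty(B_1)$ and with the following property. Every field $z$ that calibrates $u$ satisfies
$$\limsup_{t\to0}\ \frac1{\varpi(t)}\sup_{|y|\le t}\int_{B_{3/4}}|z(x+y)-z(x)|\,dx=\infty .$$
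\end{proposition}

With $\varpi(t)=\sqrt t/\log(e/t)$, one obtains a solution none of whose fields belongs to $W^{s,1}_{\loc}$ for any $s>\frac12$. In particular none of them is in $BV_{\loc}$. The example is constructed in Section \ref{example}.

\section{Proof of the results of Section \ref{results}}\label{proofs}

\subsection{Approximation scheme}
We first show that a canonical field is a strong limit of normals to smooth graphs.

\begin{lemma}\label{approx}
Let $z\in\DM(B_4)$ be canonical and let $\mu=-\Div z$. There exist $w_j\in C^\infty(\overline B_3)$ such that
$$Z_{w_j}\to\hat z\ \text{ in }L^2(B_3),\qquad\limsup_j\|H_{w_j}\|_{L^1(B_3)}\le|\mu|(B_4).$$
If $\mu=F\in L^1(B_4)$, then $H_{w_j}\to F$ in $L^1(B_3)$.
\end{lemma}

\begin{proof}
Let $z_j=(1-\frac1j)\,\eta_{1/j}*z$ for $j\ge2$, where $\eta_r$ is a standard mollifier supported in $\overline B_r$. Theorem \ref{cap} gives $w_j\in C^\infty(\overline B_3)$ with
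$$H_{w_j}=-\Div z_j-\frac{w_j}{j}\ \text{ in }B_3,\qquad A(\nabla w_j)\cdot\nu=z_j\cdot\nu\ \text{ on }\partial B_3 .$$
Thus, for all $\varphi\in C^1(\overline B_3)$,
\begin{equation}\label{weakw}
\int_{B_3}\big(z_j-A(\nabla w_j)\big)\cdot\nabla\varphi\,dx=\frac1j\int_{B_3}w_j\varphi\,dx .
\end{equation}
Take $\varphi=w_j$ and use \eqref{CS}. With $J$ computed on $B_3$, we get
$$0\le\frac1j\int_{B_3}w_j^2\,dx\le J(A(\nabla w_j))-J(z_j)\le|B_3| .$$
Therefore $w_j/j\to0$ in $L^2(B_3)$, which proves the assertions on $H_{w_j}$. Moreover
$$\liminf_jJ(A(\nabla w_j))\ge\lim_jJ(z_j)=J(z).$$
Since $z$ is canonical in $B_3$, identity \eqref{weakw} allows us to apply Lemma \ref{exist} to $\xi_j=A(\nabla w_j)$.
\end{proof}

The next lemma truncates the mean curvature. Its bounds do not involve the height or the slope of the graph.

\begin{lemma}\label{trunc}
Let $w\in C^\infty(\overline B_3)$, $\lambda\ge N$ and $\delta>0$. There exist $v\in C^\infty(\overline B_3)$ and a measurable set $S\subset B_3$ such that
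\begin{gather*}
|H_v|\le2\lambda,\qquad \|H_v\|_{L^1(B_3)}\le\|H_w\|_{L^1(B_3)},\\
|S|\le\frac2\lambda\int_{B_3}\Big(|H_w|-\frac\lambda2\Big)^+dx,\qquad \int_{B_3\setminus S}|Z_v-Z_w|^2\,dx\le\delta .
\end{gather*}
\end{lemma}

\begin{proof}
Fix a smooth, odd, nondecreasing function $\vartheta$ with $\vartheta(s)=1$ for $s\ge1$. For $\eps\in(0,1)$ let $b(s)=\eps s+\lambda\vartheta(s/\eps)$. By Theorem \ref{cap} there exists $v\in C^\infty(\overline B_3)$ such that
$$H_v=-b(v-w)\ \text{ in }B_3,\qquad A(\nabla v)\cdot\nu=A(\nabla w)\cdot\nu\ \text{ on }\partial B_3 .$$

We first bound $v$ independently of $\eps$. The function $\psi=-\sqrt{9-|x|^2}$ satisfies $\Div A(\nabla\psi)=N/3$ and has infinite outward slope on $\partial B_3$. Hence $v-\psi$ attains its maximum at an interior point $x_*$. There
$$b(v-w)=\Div A(\nabla v)\le N/3<\lambda,$$
so $v(x_*)<w(x_*)+\eps$. It follows that $v\le\max w+4$, and in the same way $v\ge\min w-4$. Consequently $|H_v|\le\lambda+\eps(\operatorname{osc}w+4)\le2\lambda$ for small $\eps$.

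For every Lipschitz function $\varphi$ on $\overline B_3$ we have
$$\int_{B_3}\big(A(\nabla v)-A(\nabla w)\big)\cdot\nabla\varphi\,dx+\int_{B_3}b(v-w)\varphi\,dx=-\int_{B_3}H_w\varphi\,dx .$$
We take for $\varphi$ three odd nondecreasing functions of $v-w$. By \eqref{mono}, both terms on the left are then nonnegative. Let $S=\{|v-w|>\eps\}$.

The choice $\varphi=T_\tau(v-w)/\tau$, with $\tau\to0$, gives $\|H_v\|_{L^1}\le\|H_w\|_{L^1}$. The choice $\varphi=T_\tau\big(v-w-T_\eps(v-w)\big)/\tau$, with $\tau\to0$, gives
$$\lambda|S|\le\int_S|H_w|\,dx\le\frac\lambda2|S|+\int_{B_3}\Big(|H_w|-\frac\lambda2\Big)^+dx .$$
Finally, $\varphi=T_\eps(v-w)$ and \eqref{mono} give $\int_{B_3\setminus S}|Z_v-Z_w|^2dx\le\eps\|H_w\|_{L^1}$, which is at most $\delta$ for small $\eps$.
\end{proof}

\subsection{A priori estimates}
In this subsection $v\in C^\infty(\overline B_3)$. For $x\in B_1$ we define
$$E_x=\{(y,t)\in B_3\times\R:\ v(y)+t>v(x)\},\qquad \ex_v(x,r)=\ex\big(E_x,(x,0),r\big).$$
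The sets $E_x$ are vertical translates of one another, so they are nested, and $(x,0)\in\partial E_x$. Regard $Z_v$ as a field on $B_3\times\R$ which does not depend on $t$. It has unit length, it is the inner normal of every $\partial E_x$, and its divergence is $-H_v$. By the divergence theorem, each $E_x$ is a $\Lambda$-minimizer in $B_3\times\R$ with $\Lambda=\|H_v\|_\infty$.

\begin{lemma}\label{flat}
Let $0<r\le\frac12$.
\begin{itemize}
\item[(a)] $\displaystyle\int_{B_1}\ex_v(x,r)\,dx\le Cr\big(1+\|H_v\|_{L^1(B_3)}\big)$.
\item[(b)] For all $x\in B_1$ and $e\in\mathbb S^N$, $\ \displaystyle\ex_v(x,r)\le Cr^{-N}\int_{B_3}\big(|Z_v-e|+|H_v|\big)\,dy$.
\item[(c)] If $N\le7$, there exists $\kappa=\kappa(N)\in(0,\eps_0]$ such that $\ex_v(x,r)\le\eps_0$ for all $x\in B_1$, provided $r\le\kappa$ and $r\|H_v\|_\infty\le\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $\zeta\in C^1_c(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. For $|y|<r$ let $v_y=v(\cdot+y)$. Test the equation
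$$-\Div\big(A(\nabla v_y)-A(\nabla v)\big)=H_{v_y}-H_v$$
with $\zeta\,T_r(v_y-v)$. By \eqref{mono} and $|A|\le1$,
$$\frac12\int_{B_1\cap\{|v_y-v|<r\}}W_{v_y}|Z_{v_y}-Z_v|^2\,dx\le2r\|H_v\|_{L^1(B_3)}+2r\|\nabla\zeta\|_{L^1}.$$
Integrate over $y\in B_r$ and exchange the integrals. For fixed $x$, the inner integral on the left is
$$\int_{\{|y|<r,\ |v(x+y)-v(x)|<r\}}|Z_v(x+y)-Z_v(x)|^2\,W_v(x+y)\,dy .$$
By the area formula, this is the integral of $|\nu_{E_x}-Z_v(x)|^2$ over $\partial E_x\cap\big(B_r(x)\times(-r,r)\big)$. It is therefore at least $r^N\ex_v(x,r)$, and (a) follows.

(b) Let $\zeta\in C^1_c(\BB_{2r}((x,0)))$ satisfy $0\le\zeta\le1$, $|\nabla\zeta|\le2/r$, and $\zeta=1$ on $\BB_r((x,0))$. Then
$$\frac12\int_{\partial E_x}\zeta\,|Z_v-e|^2\,d\HH^N=\int_{\partial E_x}\zeta\,(Z_v-e)\cdot\nu_{E_x}\,d\HH^N=-\int_{E_x}\Div\big(\zeta(Z_v-e)\big).$$
The last term is at most $4r\int_{B_3}\big(\frac2r|Z_v-e|+|H_v|\big)dy$.

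(c) Suppose that the claim fails along sequences $v_j$, $x_j$, $r_j$ with $r_j\to0$ and $r_j\|H_{v_j}\|_\infty\to0$. Let $E^j$ be the corresponding sets, translated by $-(x_j,0)$ and dilated by $1/r_j$. By \cite[Section 21.5]{Ma}, a subsequence converges locally, together with the perimeter measures, to a perimeter minimizer $E$ in $\R^{N+1}$ with $0\in\partial E$. Moreover $E+te_{N+1}\subset E$ for all $t>0$.

We recall De Giorgi's argument showing that $E$ is a half-space (see \cite[Chapter 17]{Gi84}). A blow-down of $E$ is a minimizing cone $K$ with the same monotonicity. If $N+1\le7$, then $K$ is a half-space by Simons' theorem. If $N+1=8$, then $\partial K\setminus\{0\}$ is smooth. Its link $\Sigma$ is a closed minimal hypersurface of $\mathbb S^7$, hence connected. The function $\nu_8=\nu_K\cdot e_8\ge0$ solves
$$\Delta_\Sigma\nu_8+|\mathrm{II}|^2\nu_8=0,$$
where $\mathrm{II}$ is the second fundamental form. By the strong maximum principle, either $\nu_8>0$ or $\nu_8\equiv0$. In the first case, integration gives $\mathrm{II}\equiv0$. In the second, $K$ is invariant under vertical translations, so it is smooth at the origin too. In both cases $K$ is a half-space, and by the monotonicity formula so is $E$.

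If $e$ is the inner normal of $E$, the measures $|D\chi_{E^j}|-e\cdot D\chi_{E^j}$ tend weakly to zero. Hence $\ex(E^j,0,1)\to0$, a contradiction.
\end{proof}

For $N\ge8$ we set $\kappa=\eps_0$. We now compare the normals of two flat leaves.

\begin{lemma}\label{two}
Let $0<r\le\frac12$ and $r\|H_v\|_\infty\le\eps_0$. If $x,y\in B_1$ satisfy $\ex_v(x,r)\le\eps_0$ and $\ex_v(y,r)\le\eps_0$, then
$$|Z_v(x)-Z_v(y)|^2\le C\,\frac{|x-y|}{r}.$$
\end{lemma}

\begin{proof}
After a dilation we may take $r=1$. Theorem \ref{DG} then applies to $E_x$ at $X=(x,0)$ and to $E_y$ at $Y=(y,0)$. Let $d=|X-Y|$ and $\rho=\sqrt d$. We may assume that $E_y\subset E_x$ and that $0<d\le d_0$, where $d_0=d_0(N)$ is small. Put $a=\frac12|Z_v(x)-Z_v(y)|$ and suppose $a>0$.

We first show that $a$ is small. The unit vector $\xi=(Z_v(y)-Z_v(x))/(2a)$ satisfies $\xi\cdot Z_v(y)=a=-\xi\cdot Z_v(x)$. So the point $Y+\rho\xi$ has height $\rho a$ over the tangent plane to $\partial E_y$ at $Y$, and height at most $\rho^2-\rho a$ over the tangent plane to $\partial E_x$ at $X$. Within distance $2\rho$ of $X$ and $Y$, the two boundaries deviate from these planes by at most $C\rho^{3/2}$. Since the point cannot belong to $E_y\setminus E_x$, we get $a\le C\sqrt\rho$.

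Hence, if $d_0$ is small, $\partial E_x$ and $\partial E_y$ are near $X$ the graphs of two functions $\phi_1\le\phi_2$ over the same disc. This disc has radius $c$, is centred at $X$ and is orthogonal to $Z_v(x)$. Taking $X$ as the origin, we have
$$\|\phi_i\|_{C^{1,1/2}}\le C,\qquad|\Div A(\nabla\phi_i)|\le1,\qquad\phi_1(0)=0,\qquad\nabla\phi_1(0)=0 .$$
Write $Y=(y',\phi_2(y'))$, so that $|y'|\le d$ and $|\phi_2(y')|\le d$. The function $\psi=\phi_2-\phi_1\ge0$ satisfies $\psi(y')\le Cd$ and
$$|\Div(M\nabla\psi)|\le2,\qquad M=\int_0^1DA(\nabla\phi_1+s\nabla\psi)\,ds .$$
The matrix $M$ is uniformly elliptic and bounded in $C^{0,1/2}$. Let $D_\rho$ be the disc of radius $\rho$ centred at $y'$. The Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} gives
$$\sup_{D_\rho}\psi\le C(\psi(y')+\rho^2)\le Cd.$$
The interior gradient estimate \cite[Theorem 8.32]{GT} then gives $|\nabla\psi(y')|\le C(d/\rho+\rho)\le C\sqrt d$. Therefore
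$$|Z_v(x)-Z_v(y)|\le|\nabla\phi_2(y')|\le|\nabla\psi(y')|+|\nabla\phi_1(y')|\le C\sqrt d .\qedhere$$
\end{proof}

\subsection{Proof of the main regularity result}
The preceding lemmas combine into an approximation of Lusin type.

\begin{proposition}\label{lusin}
There exist $C_1$ and $\eps_1>0$, depending only on $N$, such that the following holds. Let $z\in\DM(B_4)$ be canonical, let $\mu=-\Div z$, and let $\lambda\ge N$. Then there is $Y_\lambda:B_1\to\R^{N+1}$ with
$$|Y_\lambda(x)-Y_\lambda(y)|^2\le C_1\lambda|x-y|\qquad\text{for all }x,y\in B_1,$$
such that the set $D_\lambda=\{x\in B_1:\hat z(x)\ne Y_\lambda(x)\}$ satisfies
\begin{equation}\label{D1}
|D_\lambda|\le\frac C\lambda\big(1+|\mu|(B_4)\big).
\end{equation}
If $\mu=F\in L^1(B_4)$, one also has
\begin{equation}\label{D2}
|D_\lambda|\le\frac2\lambda\int_{B_4}\Big(|F|-\frac\lambda2\Big)^+dx
\end{equation}
in each of the following cases:
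\begin{itemize}
\item[(1)] $N\le7$;
\item[(2)] $\lambda=N$ and $\int_{B_4}\big(|\hat z-e|+|F|\big)dx\le\eps_1$ for some $e\in\mathbb S^N$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $w_j$ from Lemma \ref{approx}. Let $v_j$ and $S_j$ be given by Lemma \ref{trunc} with $w=w_j$ and $\delta=1/j$. Put
$$r=\frac{\kappa}{2\lambda},\qquad G_j=\{x\in B_1:\ \ex_{v_j}(x,r)\le\eps_0\}.$$
Since $r\|H_{v_j}\|_\infty\le\kappa\le\eps_0$, Lemma \ref{two} gives $|Z_{v_j}(x)-Z_{v_j}(y)|^2\le C\lambda|x-y|$ on $G_j$. Extend each component of $Z_{v_j}|_{G_j}$ to $B_1$, with the same H\"older constant and with values in $[-1,1]$; take the zero function if $G_j$ is empty. A subsequence of these extensions converges uniformly to a map $Y_\lambda$ with the required modulus of continuity.

Along this subsequence, $\int_{G_j\setminus S_j}|\hat z-Y_\lambda|^2dx\to0$. Hence, for every $\delta>0$, the set $\{|\hat z-Y_\lambda|>\delta\}$ has measure at most $\limsup_j\big(|S_j|+|B_1\setminus G_j|\big)$. The same bound then holds for $|D_\lambda|$.

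Lemma \ref{flat}(a) and Chebyshev's inequality give $|B_1\setminus G_j|\le C\lambda^{-1}\big(1+\|H_{w_j}\|_{L^1(B_3)}\big)$. Together with the bound on $|S_j|$, this proves \eqref{D1}.

If $\mu=F\in L^1$, then $\limsup_j|S_j|$ is at most the right hand side of \eqref{D2}. So it suffices to show that $G_j=B_1$ for large $j$. In case (1) this is Lemma \ref{flat}(c). In case (2) the radius $r$ depends only on $N$, and
$$\limsup_j\int_{B_3}\big(|Z_{v_j}-e|+|H_{v_j}|\big)dx\le\int_{B_3}\big(|\hat z-e|+|F|\big)dx+2\limsup_j|S_j|\le3\eps_1 .$$
If $\eps_1$ is small, Lemma \ref{flat}(b) concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\Omega=B_4$ and $\omega=B_1$. Let $\lambda_i=2^iN$ for $i\ge0$. Let $i(x)$ be the least index such that $x\notin D_{\lambda_i}$ for all $i\ge i(x)$, and set $g(x)=C_1\lambda_{i(x)}$. If there is no such index, set $g(x)=\infty$.

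If $g(x)$ and $g(y)$ are finite and $i=\max(i(x),i(y))$, then $\hat z=Y_{\lambda_i}$ at both points. This proves \eqref{haj}. By \eqref{D1},
$$|\{g>C_1\lambda_k\}|\le\sum_{i\ge k}|D_{\lambda_i}|\le\frac{C}{\lambda_k}\big(1+|\mu|(B_4)\big),$$
which is (i). Now let $N\le7$. If $1<q<\infty$, \eqref{D2} gives
$$\int_{B_1}g^q\,dx\le C+C\sum_i\lambda_i^q|D_{\lambda_i}|\le C+C\int_{B_4}|F|\sum_{\lambda_i<2|F|}\lambda_i^{q-1}\,dx\le C+C\int_{B_4}|F|^q\,dx,$$
with $C=C(N,q)$. If $q=\infty$, then $|D_{\lambda_i}|=0$ whenever $\lambda_i\ge2\|F\|_\infty$. This proves (ii).

In general, cover $\omega$ by finitely many balls $B_{R/2}(x_l)$ with $B_{4R}(x_l)\subset\Omega$. By scaling we obtain functions $g_l$ on $B_R(x_l)$. Since $|z|\le1$, the function $g=4/R+\sum_lg_l\chi_{B_R(x_l)}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $|y|\le1$, inequality \eqref{haj} and (i) give
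$$\int_{\omega\cap(\omega-y)}|z(x+y)-z(x)|^2dx\le2\int_\omega\min(4,|y|g)\,dx\le C\big(1+|\mu|(\Omega)\big)|y|\log\frac{e}{|y|},$$
with $C=C(\omega,\Omega)$. Hence $z\in W^{s,2}(\omega)$ for all $s<\frac12$. In case (ii),
$$\|z(\cdot+y)-z\|^2_{L^{2q}(\omega\cap(\omega-y))}\le2|y|\,\|g\|_{L^q(\omega)},$$
which is the Besov estimate. Moreover, for every ball $B\subset\omega$ of radius $r$,
$$\fint_B\fint_B|z(x)-z(y)|^2\,dx\,dy\le Cr^{1-N/q}\|g\|_{L^q(\omega)}.$$
For $q>N$, Campanato's criterion gives the H\"older continuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{select}]
The two fields have the same divergence and the same normal trace. So \eqref{green} gives
$$\int_\Omega(z,DT_k(u))=\int_\Omega(z_0,DT_k(u))=\int_\Omega|DT_k(u)|.$$
Since $(z,DT_k(u))\le|DT_k(u)|$, the two measures coincide.
\end{proof}

\subsection{Proof of the pointwise identification}

\begin{proof}[Proof of Theorem \ref{point}]
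Let $F=-\Div z$ and define
$$\Theta(x,r)=\min_{e\in\mathbb S^N}\fint_{B_r(x)}|\hat z-e|\,dy,\qquad\Phi(x,r)=r^{1-N}\int_{B_r(x)}|F|\,dy .$$
Since $F\in L^1$, we have $\Phi(x,r)\to0$ as $r\to0$ for $\HH^{N-1}$-almost every $x$.

\emph{Step 1. If $\Phi(x,r)\to0$ and $\liminf_{r\to0}\Theta(x,r)=0$, then $\Theta(x,r)\to0$.}
Rescale $B_r(x)$ to $B_4$ and apply case (2) of Proposition \ref{lusin}. The rescaled $\hat z$ agrees with $Y_N$ on $B_1$ outside a set of measure at most $C\Phi(x,r)$. We obtain $\eps_2=\eps_2(N)>0$ such that $\Theta(x,r)+\Phi(x,r)\le\eps_2$ implies
\begin{equation}\label{decay}
\Theta(x,\theta r)\le C\sqrt\theta+C\theta^{-N}\Phi(x,r)\qquad\text{for }0<\theta\le\tfrac14 .
\end{equation}
Fix $\theta_0\le\frac14$ with $C\sqrt{\theta_0}\le\eps_2/4$. Choose $r_0$ such that $\Theta(x,r_0)\le\eps_2/2$ and $(1+C\theta_0^{-N})\Phi(x,r)\le\eps_2/4$ for all $r\le r_0$. By induction, $\Theta(x,r_i)\le\eps_2/2$ at all the radii $r_i=\theta_0^ir_0$.

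Given $\theta\le\theta_0$, every small $r$ can be written as $\theta'r_i$ with $\theta_0\theta<\theta'\le\theta$. So \eqref{decay} gives $\limsup_{r\to0}\Theta(x,r)\le C\sqrt\theta$. Since $\theta$ is arbitrary, the claim follows.

\emph{Step 2. If $E$ satisfies \eqref{level}, then $\liminf_{r\to0}\Theta(x,r)=0$ for $|D\chi_E|$-almost every $x$.}
We argue as in \cite[Section 3.1]{CGN}. Let $z_r=\eta_r*z$, with a mollifier such that $\eta_r\ge cr^{-N}$ on $B_{r/2}$. For $\varphi\in C^1_c(\Omega)$,
$$\int_\Omega\varphi\,z_r\cdot\nu_E\,|D\chi_E|=\int_E\big((\eta_r*F)\varphi-z_r\cdot\nabla\varphi\big)dx\longrightarrow\int_\Omega\varphi\,|D\chi_E| .$$
Thus the nonnegative functions $1-z_r\cdot\nu_E$ tend to zero in $L^1_{\loc}(|D\chi_E|)$, and almost everywhere along a sequence of radii. The claim follows from the identity
$$|\hat z(y)-(\nu_E(x),0)|^2=2\big(1-z(y)\cdot\nu_E(x)\big).$$

\emph{Step 3. Identification of the limit.}
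Let $E$ be as in Step 2. For $|D\chi_E|$-almost every $x$ we have $x\in\partial^*E$, $\Phi(x,r)\to0$ and $\Theta(x,r)\to0$. Then every sequence $r_j\to0$ has a subsequence along which $z(x+r_j\,\cdot)$ converges in $L^1(B_1)$ to a constant vector $\xi$ with $|\xi|\le1$. Let $\Pi=\{y:y\cdot\nu_E(x)>0\}$. Rescaling \eqref{level} and using De Giorgi's blow-up theorem, we get
$$\int_{\partial\Pi}\varphi\,d\HH^{N-1}=-\int_\Pi\xi\cdot\nabla\varphi\,dy=\xi\cdot\nu_E(x)\int_{\partial\Pi}\varphi\,d\HH^{N-1}$$
for all $\varphi\in C^1_c(B_1)$. Hence $\xi=\nu_E(x)$, and so $z$ has approximate limit $\nu_E(x)$ at $x$.

This applies to $E_t=\{u>t\}$ for almost every $t$. By the coarea formula, $|DT_k(u)|=\int_{-k}^k|D\chi_{E_t}|\,dt$. Moreover, for almost every $t\in(-k,k)$, the density $DT_k(u)/|DT_k(u)|$ equals $\nu_{E_t}$ at $|D\chi_{E_t}|$-almost every point. The theorem follows.
\end{proof}

\section{The case of the singular Dirichlet problem}\label{singular}

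We return to problem \eqref{P} under the assumptions of \cite{LOPS}. The set $\Omega$ is Lipschitz and $0<f\in L^1(\Omega)$. The function $h:[0,\infty)\to(0,\infty]$ is continuous, finite on $(0,\infty)$, and tends to zero at infinity. It satisfies $h(s)=O(s^{-\gamma})$ near the origin for some $\gamma\ge0$, and we set $\sigma=\max(1,\gamma)$.

By \cite[Theorem 3.3 and Proposition 3.6]{LOPS}, there is an almost everywhere finite $u\ge0$ such that $h(u)f\in L^1(\Omega)$, $T_k(u)\in BV_{\loc}(\Omega)$ and $T_k^\sigma(u)\in BV(\Omega)$ for all $k>0$, together with a field $z$ such that
\begin{equation}\label{sol}
z\text{ calibrates }u,\qquad-\Div z=h(u)f,\qquad T_k^\sigma(u)\,(1+[z,\nu])=0\ \text{ on }\partial\Omega .
\end{equation}
Since $T^\sigma_k(u)$ has a trace, the last condition is equivalent to the boundary condition used there.

\begin{theorem}\label{dir}
For any such solution $u$, the field in \eqref{sol} can be chosen with the following properties.
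\begin{itemize}
\item[(i)] Inequality \eqref{haj} holds in the whole of $\Omega$, with $\|g\|_{L^{1,\infty}(\Omega)}\le C(\Omega)$. In particular $\|z\|_{W^{s,2}(\Omega)}\le C(s,\Omega)$ for all $s<\frac12$. The constants do not depend on $f$, $h$ or $u$.
\item[(ii)] For every $k>0$, the field $z$ has approximate limit $DT_k(u)/|DT_k(u)|$ at $|DT_k(u)|$-almost every point.
\item[(iii)] Let $N\le7$ and $f\in L^q_{\loc}(\Omega)$ with $N<q\le\infty$. If $h(0)<\infty$ or $1/f\in L^\infty_{\loc}(\Omega)$, then $z\in C^{0,\frac12-\frac N{2q}}_{\loc}(\Omega)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $z_0$ satisfy \eqref{sol} and put $F=h(u)f$. By \eqref{green},
$$\int_\Omega F\,dx=-\int_{\partial\Omega}[z_0,\nu]\,d\HH^{N-1}\le\HH^{N-1}(\partial\Omega).$$
Extend $z_0$ by zero to a ball $B\supset\supset\Omega$. Again by \eqref{green}, the divergence of the extension is a measure of total variation at most $2\HH^{N-1}(\partial\Omega)$. Let $z$ be the canonical field of its class in $B$. Then $z$ is canonical in $\Omega$, and $-\Div z=F$ there.

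We check that $z$ satisfies \eqref{sol}. The function $v=T_k^\sigma(u)$ has the same superlevel sets as $T_k(u)$, so $z_0$ calibrates $v$ by \eqref{level}. Applying \eqref{green} to $z_0$ and to $z$, we obtain
$$\int_\Omega|Dv|+\int_{\partial\Omega}v\,d\HH^{N-1}=\int_\Omega Fv\,dx=\int_\Omega(z,Dv)-\int_{\partial\Omega}v\,[z,\nu]\,d\HH^{N-1}.$$
Since $|z|\le1$, this forces $(z,Dv)=|Dv|$ and $v(1+[z,\nu])=0$. By \eqref{level} again, $z$ calibrates $u$. Now (i) follows from Theorem \ref{main} and the proof of Corollary \ref{cor}, applied to the pair $\Omega\subset\subset B$. Assertion (ii) follows from Theorem \ref{point}.

For (iii), by Corollary \ref{cor} it suffices to prove that $h(u)\in L^\infty_{\loc}(\Omega)$. This is clear if $h(0)<\infty$. Assume then that $h(0)=\infty$ and $1/f\in L^\infty_{\loc}(\Omega)$, and fix $B_R(x_0)\subset\subset\Omega$. For almost every $t>0$, \eqref{level} shows that $D=\{u\le t\}$ satisfies
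$$\int_\Omega\varphi\,|D\chi_D|+\int_DF\varphi\,dx\le\int_D|\nabla\varphi|\,dx\qquad\text{for }0\le\varphi\in C^1_c(\Omega).$$
Let $m(r)=|D\cap B_r(x_0)|$ and $M_t=\operatorname{ess\,inf}_{B_R(x_0)}f\cdot\inf_{[0,t]}h$. Radial test functions give
$$P(D;B_r(x_0))+M_t\,m(r)\le m'(r)\qquad\text{for almost every }r<R.$$
On the one hand, this yields $m(R/2)\le e^{-M_tR/2}|B_R|$. On the other hand, the isoperimetric inequality gives $c\,m^{1-1/N}\le m'$, so that $m(R/4)>0$ implies $m(R/2)\ge cR^N$. Since $M_t\to\infty$ as $t\to0$, we must have $m(R/4)=0$ for small $t$. Thus $u$ is locally bounded away from zero, and $h(u)$ is locally bounded.
\end{proof}

\section{Remarks and examples}

\subsection{Other boundary conditions}
Proposition \ref{select} preserves the normal trace, so the results apply with any boundary condition that involves $z$ only through $[z,\nu]$. For instance, consider the minimizer $u$ of
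$$\int_\Omega|Du|+\frac12\int_\Omega(u-u_0)^2dx$$
in a Lipschitz domain. Its dual solutions satisfy $\Div z=u-u_0$. For $u_0\in L^2(\Omega)$, one of them lies in $W^{s,2}_{\loc}$ for all $s<\frac12$. If $u_0$ is bounded and $N\le7$, it lies in $C^{0,1/2}_{\loc}$, and this exponent is optimal by \cite[Corollary 3.2]{BTW}.

We do not claim that the weak limits of the fluxes $|\nabla u_p|^{p-2}\nabla u_p$ are canonical.

\subsection{The case $N\ge8$}
The restriction on the dimension in Theorem \ref{main}(ii) cannot be dropped. The set $E\subset\R^8$ bounded by the Simons cone minimizes the perimeter \cite{BDG}, so $\chi_E$ is locally calibrated by a divergence free field \cite{MRS}. A continuous calibrating field would coincide with $\nu_E$ on $\partial E\setminus\{0\}$, but $\nu_E$ has no limit at the origin. Taking products, we see that (ii) fails for $q>N\ge8$. We have not determined the exact range of $q$ in these dimensions.

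Partial regularity does hold in every dimension. If $z$ is canonical and $\Div z$ is bounded, then case (2) of Proposition \ref{lusin}, applied at a small scale, shows that $z$ is of class $C^{0,1/2}$ near each of its Lebesgue points. By Theorem \ref{point}, this includes $|DT_k(u)|$-almost every point, for every $u$ calibrated by $z$.

\subsection{Optimality of the exponent}\label{example}

\begin{proof}[Proof of Proposition \ref{sharp}]
Write $x=r\theta$ with $\theta=(\theta_1,\dots,\theta_N)\in\mathbb S^{N-1}$. Let $\alpha$ be a smooth $1$-periodic function with $0\le\alpha\le1$, $\alpha=0$ on $[-\frac14,\frac14]$ and $\alpha=1$ on $[\frac38,\frac58]$. For $k\ge2$ let $I_k=(\frac12+2^{-k-1},\frac12+2^{-k})$, and let $m_k$ be a large multiple of $2^{k+1}$. For a small $\delta>0$ define
$$\rho(x)=r+\frac{\delta}{m_k}\,\alpha(m_kr)\sin\big(\sqrt{m_k}\,\theta_1\big)\qquad\text{if }r\in I_k,$$
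and $\rho(x)=r$ elsewhere. The function $\rho$ is Lipschitz and $\partial_r\rho=1+O(\delta)$. Its normalized gradient is
$$\xi=\frac{\nabla\rho}{|\nabla\rho|}=a\,(\theta+\tau),\qquad\tau=\frac{\nabla_\theta\rho}{r\,\partial_r\rho},\qquad a=(1+|\tau|^2)^{-1/2}.$$
For $r\in I_k$, differentiation gives
$$|\tau|\le C\delta m_k^{-1/2},\qquad|\partial_r\tau|\le C\delta m_k^{1/2},\qquad|\nabla_\theta\tau|\le C\delta .$$
In particular $|\partial_ra|\le|\tau||\partial_r\tau|\le C\delta^2$. The field $\xi$ extends continuously across $r=\frac12$, and so
$$\Div\xi=\partial_ra+\frac{N-1}{r}\,a+\frac1r\Div_\theta(a\tau)=\frac{N-1}{r}+O(\delta)\qquad\text{for }r>\tfrac14 .$$

Let $u=\min(1-\rho,\frac34)$. Let $z_0=-\xi$ for $r\ge\frac14$ and $z_0=-4x$ for $r<\frac14$. If $\delta$ is small, then $F=-\Div z_0$ is positive and bounded. The function $u$ is positive in $B_1$, vanishes on $\partial B_1$ and is calibrated by $z_0$. Hence $u$ solves \eqref{P} with $h(s)=1/s$ and $f=uF$. Any field $z$ that calibrates $u$ satisfies $z\cdot\nabla u=|\nabla u|$ almost everywhere, so it equals $-\xi$ for $r>\frac14$.

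Fix $k$, write $m=m_k$, and let $Q=\{x: r\in I_k,\ mr\in\mathbb Z+[\frac38,\frac58]\}$. If $x\in Q$, then for a fixed proportion of the vectors $y\in B_{1/m}$ we have $|x+y|\in I_k$ and $\alpha(m|x+y|)=0$. For these $y$, $|\xi(x+y)-\theta|\le C/m$. On the other hand,
$$|\xi(x)-\theta|\ge\tfrac12|\tau(x)|\ge c\,\delta m^{-1/2}\big|\cos(\sqrt m\,\theta_1)\big|\,|\nabla_\theta\theta_1| .$$
The integral of $|\cos(\sqrt m\,\theta_1)|\,|\nabla_\theta\theta_1|$ over the sphere has a positive limit as $m\to\infty$. Averaging in $y$, we conclude that for large $m_k$
$$\sup_{|y|\le1/m_k}\int_{B_{3/4}}|z(x+y)-z(x)|\,dx\ge c\,\delta\,2^{-k}m_k^{-1/2}.$$
It remains to choose $m_k$ so large that also $\varpi(1/m_k)\le4^{-k}m_k^{-1/2}$.
\end{proof}

\end{document}
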